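\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Alt}{Alt}

\title{Temperley--Lieb Immanants of Ribbon Decomposition Matrices without Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Pylyavskyy used crystals on shuffle tableaux to show that Temperley--Lieb immanants of ribbon decomposition matrices are Schur positive. We give a short, self-contained proof. One Bender--Knuth involution expands a product of complementary minors as a sum of Schur functions over certain families of red and blue paths. The condition selecting these families survives the exchange of colors along a Temperley--Lieb strand, so the expansion splits among the immanants.
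\end{abstract}

\tableofcontents

\section{Introduction}

The \textit{Temperley--Lieb immanants} of Rhoades--Skandera \cite{RS05} are the elements of the dual canonical basis that occur in products of two complementary minors. On Jacobi--Trudi matrices their values are Schur positive. Rhoades--Skandera \cite{RS06} deduced this from a theorem of Haiman \cite{Hai93}, whose proof uses the Kazhdan--Lusztig conjecture. Nguyen--Pylyavskyy \cite{NP25} later proved it combinatorially, by building a crystal on \textit{shuffle tableaux}.

The Jacobi--Trudi, dual Jacobi--Trudi, Giambelli and Lascoux--Pragacz matrices all belong to the family of \textit{ribbon decomposition matrices} (Definition~\ref{def:matrix}), a subfamily of the matrices of Hamel--Goulden \cite{HG95}. Nguyen--Pylyavskyy extended Schur positivity to this family.

\begin{thm}[{\cite[Theorem 1.1]{NP26}}]\label{thm:main}
Let $R$ be an infinite ribbon and let $\lambda/\mu$ be a skew shape compatible with $R$. Then every Temperley--Lieb immanant of $A_{\lambda/\mu,R}$ is Schur positive.
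\end{thm}

Their proof converts families of paths into shuffle tableaux and then invokes two results of \cite{NP25}: the crystal operators preserve the Temperley--Lieb type, and they define type A crystals. The second result is the hard one. It is obtained by verifying the local axioms of Stembridge \cite{Ste03}. According to \cite{NP26}, Foley, Morales and Soskin found Theorem~\ref{thm:main} independently; we have not seen their argument.

Here we prove Theorem~\ref{thm:main} directly on paths. We use no shuffle tableaux or crystals, and we do not assume the Jacobi--Trudi case. There are two steps.
\begin{enumerate}
\item A product of complementary minors is a sum of Schur functions, one for each family of red and blue paths whose reading word is a lattice word (Proposition~\ref{prop:LR}).
\item Exchanging red and blue along a strand preserves the lattice condition, because the only edges whose colors matter lie on closed loops (Proposition~\ref{prop:recolor}).
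\end{enumerate}
Products of complementary minors determine the immanants, so the theorem follows. Beyond the definitions, we quote only the Lindstr\"om--Gessel--Viennot lemma and three textbook facts \cite[Chapter 7]{Sta99}: skew Schur functions are symmetric, a Schur polynomial is a quotient of two alternants, and a product of Schur functions is Schur positive. The last fact is needed only for disconnected shapes.

\begin{remark}
The new ingredient is the second step. The first amounts to a rule for multiplying two skew Schur functions. Up to conventions it is the case of two shapes and $q=1$ in Roberts' expansion of LLT polynomials \cite{Rob14}, and it is close to the domino rule of Carr\'e--Leclerc \cite{CL95,vL00}. We prove it by cancelling terms with Bender--Knuth moves \cite{BK72}, in the manner of the short proofs of the Littlewood--Richardson rule in \cite{Gas98,ReS98,Ste02}. Recoloring two superimposed path families goes back to Goulden \cite{Gou88} and Fulmek--Kleber \cite{FK01}, and its relation to Temperley--Lieb diagrams appears in \cite{Ska04,RS05,Lam15}. Our network is a trivalent version of the one in \cite{HG95,NP26}.
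\end{remark}

\section{Ribbon decomposition}

\subsection{Ribbons and their matrices}

We draw boxes $(i,j)\in\ZZ^2$ in matrix coordinates and order them coordinatewise. The \textit{content} of $(i,j)$ is $j-i$. Skew shapes are \textit{convex}: a box lying between two boxes of the shape belongs to the shape.

An \textit{infinite ribbon} $R$ has one box $r_c$ of each content $c\in\ZZ$, and $r_{c-1}$ is either immediately left of $r_c$ or immediately below it. We call $c$ \textit{horizontal} in the first case and \textit{vertical} in the second. Write $[a,b)_R=\{r_a,\dots,r_{b-1}\}$.

The \textit{copies} $R+(t,t)$, $t\in\ZZ$, tile the plane. A skew shape $\lambda/\mu$ is \textit{compatible} with $R$ if it meets every copy in a set of boxes with consecutive contents. List the nonempty intersections as $\theta_1,\dots,\theta_n$ in order of increasing $t$, and let $a_i,\dots,b_i-1$ be the contents of $\theta_i$.

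\begin{definition}[\cite{NP26}]\label{def:matrix}
The \textit{ribbon decomposition matrix} $A=A_{\lambda/\mu,R}$ is the $n\times n$ matrix with entries $A_{ij}=s_{[a_j,b_i)_R}$. This skew Schur function is read as $1$ when $a_j=b_i$ and as $0$ when $a_j>b_i$.
\end{definition}

\begin{example}\label{ex:hook}
Let $R$ be the hook in which $c$ is horizontal exactly when $c\geq1$, and let $\lambda/\mu=(2,2)$. Then $(a_1,a_2)=(-1,0)$, $(b_1,b_2)=(2,1)$, and $A$ is the Giambelli matrix
\[ \begin{pmatrix} s_{21}&s_2\\ s_{11}&s_1\end{pmatrix}. \]
\end{example}

The boxes of contents $c-1$ and $c$ form a chain $Z_c$, in which consecutive boxes share a side. The copies of $R$ cut $Z_c$ into consecutive pieces of two boxes. In each piece, the box of content $c-1$ comes first if $c$ is horizontal and second if $c$ is vertical. In particular, two boxes sharing a side lie in the same copy or in consecutive copies.

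\subsection{A trivalent network}

We work with finitely many variables $x_1,\dots,x_N$.

\begin{definition}
The network $\mathcal N_R$ has vertices $(c,y)$ for $c\in\ZZ$ and $0\leq y\leq 2N+1$, drawn in Cartesian coordinates. The vertices with first coordinate $c$ form a directed path, called \textit{line $c$}. It points down if $c$ is horizontal and up if $c$ is vertical, and its edges have weight $1$. The remaining edges are the \textit{rungs}
\[ e(c,k):\ (c+1,2k-1)\longrightarrow(c,2k),\qquad c\in\ZZ,\quad 1\leq k\leq N. \]
The rung $e(c,k)$ has \textit{content} $c$, \textit{label} $k$ and weight $x_k$. The source $P_i$ is the first vertex of line $b_i$, and the sink $Q_j$ is the last vertex of line $a_j$.
\end{definition}

The network is planar and acyclic; see Figure~\ref{fig:network}. The ends of the lines have degree one. All other vertices, called \textit{inner}, have degree three.

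\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.6cm,y=0.7cm,>=stealth]
\foreach \c in {-1,0}{\draw[gray,->] (\c,0)--(\c,0.7); \draw[gray] (\c,0)--(\c,5);}
\foreach \c in {1,2}{\draw[gray,->] (\c,1)--(\c,0.3); \draw[gray] (\c,0)--(\c,5);}
\foreach \c in {-1,0,1}{\foreach \y in {1,3}{\draw[gray,->] (\c+1,\y)--(\c,\y+1);}}
\draw[red,very thick,->] (2,5)--(2,1)--(1,2)--(1,1)--(0,2)--(0,3)--(-1,4)--(-1,5);
\draw[blue,very thick,->] (1,5)--(1,3)--(0,4)--(0,5);
\foreach \c in {-1,0,1,2}{\node[below] at (\c,0) {$\c$};}
\node[above] at (-1,5) {$Q_1$}; \node[above] at (0,5) {$Q_2$};
\node[above] at (1,5) {$P_2$}; \node[above] at (2,5) {$P_1$};
\end{tikzpicture}
\caption{Two paths in the network of Example~\ref{ex:hook}, with $N=2$.}
\label{fig:network}
\end{figure}

A path that enters line $c$ by $e(c,k)$ can leave by $e(c-1,k')$ exactly when $k'\leq k$, if $c$ is horizontal, and exactly when $k'>k$, if $c$ is vertical. These are the inequalities defining a semistandard filling of a ribbon. Hence $A_{ij}$ is the total weight of the paths from $P_i$ to $Q_j$. This includes the cases $a_j\geq b_i$.

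\begin{lemma}\label{lem:order}
If $\lambda/\mu$ is connected, then $P_1,\dots,P_n,Q_n,\dots,Q_1$ are distinct and occur in this cyclic order around the boundary of the network.
\end{lemma}

\begin{proof}
Fix $i<n$. By connectedness, $\theta_i$ and $\theta_{i+1}$ lie in consecutive copies and meet a common chain $Z_c$. They both meet $Z_c$ precisely when
\[ \max(a_i,a_{i+1})\leq c\leq\min(b_i,b_{i+1}). \]
For every such $c$, convexity forces $\theta_i$ to contain the second box of its piece of $Z_c$, and $\theta_{i+1}$ to contain the first box of its piece. Thus $a_{i+1}<c<b_i$ if $c$ is horizontal, and $a_i<c<b_{i+1}$ if $c$ is vertical. Taking the smallest and the largest $c$, we find that
\begin{itemize}
\item either $Q_i$ is at the bottom and $a_{i+1}<a_i$, or $Q_{i+1}$ is at the top and $a_i<a_{i+1}$;
\item either $P_i$ is at the bottom and $b_i<b_{i+1}$, or $P_{i+1}$ is at the top and $b_{i+1}<b_i$.
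\end{itemize}
Also $a_1<b_1$ and $a_n<b_n$. So for some $0\leq p,q\leq n$ the bottom reads $Q_p,\dots,Q_1,P_1,\dots,P_q$ from left to right, and the top reads $Q_{p+1},\dots,Q_n,P_n,\dots,P_{q+1}$.
\end{proof}

Let $I,J\subseteq[n]$ have the same size. An \textit{$(I,J)$-flow} is the edge set of a family of vertex-disjoint paths from $\{P_i\mid i\in I\}$ to $\{Q_j\mid j\in J\}$. Equivalently, it is a set of edges with equal indegree and outdegree at every inner vertex, which touches these sources and sinks and no other end of a line.

On line $c$, call the rungs of content $c$ \textit{arrivals} and the rungs of content $c-1$ \textit{departures}. Count also a source $P_i$, $i\in I$, as an arrival and a sink $Q_j$, $j\in J$, as a departure. A flow is determined by its rungs, and a set of rungs comes from an $(I,J)$-flow if and only if it obeys the following \textit{alternation rule}: along each line, taken in its direction, the events read arrival, departure, \dots, arrival, departure. The empty sequence is allowed.

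\section{Temperley--Lieb immanants and colored covers}

\subsection{Temperley--Lieb immanants}

A \textit{Temperley--Lieb diagram} is a noncrossing perfect matching of $2n$ points placed in the cyclic order $P_1,\dots,P_n,Q_n,\dots,Q_1$. The diagrams form a basis of the algebra $TL_n(2)$. To multiply two of them, glue each $Q_i$ of the first to $P_i$ of the second and replace every closed loop by a factor $2$. Let $t_i$ be the diagram with strands $P_iP_{i+1}$, $Q_iQ_{i+1}$, and $P_jQ_j$ for $j\neq i,i+1$.

Sending the transposition $(i\ \,i+1)$ to $t_i-1$ defines a homomorphism $\phi:\CC[S_n]\to TL_n(2)$. Write $\phi(w)=\sum_\tau f_\tau(w)\,\tau$. The \textit{Temperley--Lieb immanants} \cite{RS05} of an $n\times n$ matrix $X$ are
\[ \Imm_\tau(X)=\sum_{w\in S_n}f_\tau(w)\,X_{1,w(1)}\cdots X_{n,w(n)}. \]
We compose permutations from left to right. The other convention reflects the diagrams and gives the same set of immanants.

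\begin{lemma}\label{lem:connected}
If Theorem~\ref{thm:main} holds for connected shapes, then it holds for all shapes.
\end{lemma}

\begin{proof}
Each $\theta_i$ lies in one connected component of $\lambda/\mu$, and each component meets a set of consecutive copies. So the components are compatible with $R$ and divide $[n]$ into intervals. Two boxes of $\lambda/\mu$ whose contents differ by at most one lie on a common chain $Z_c$, and hence in the same component by convexity. The components are therefore ordered by content, and if $\theta_i$ lies in an earlier component than $\theta_j$, then $b_i<a_j$ and $A_{ij}=0$.

It follows that only permutations $w$ preserving every interval contribute to $\Imm_\tau(A)$. For such $w$, the element $\phi(w)$ is obtained by placing side by side the images of the restrictions of $w$. Thus $\Imm_\tau(A)$ is either zero or a product of Temperley--Lieb immanants of the matrices of the components.
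\end{proof}

\subsection{Products of minors}

For $I,J\subseteq[n]$, put
\[ K(I,J)=\{P_i\mid i\in I\}\cup\{Q_j\mid j\notin J\}. \]
Every subset of the $2n$ points has this form. Let $\Theta(I,J)$ be the set of diagrams in which every strand has exactly one end in $K(I,J)$; it is empty unless $|I|=|J|$. Write $\bar I=[n]\setminus I$, and let $\Delta_{I,J}$ be the minor with rows $I$ and columns $J$. The next result is due to Rhoades--Skandera; see \cite[Proposition 4.3]{RS05} for the identity. We include a proof for completeness.

\begin{thm}[\cite{RS05}]\label{thm:minors}
The system of equations
\[ \Delta_{I,J}(X)\,\Delta_{\bar I,\bar J}(X)=\sum_{\tau\in\Theta(I,J)}y_\tau\qquad(I,J\subseteq[n],\ |I|=|J|) \]
has the unique solution $y_\tau=\Imm_\tau(X)$.
\end{thm}

\begin{proof}
Let $M(\tau)$ be the $2^n\times2^n$ matrix whose $(I,J)$ entry is $1$ if $\tau\in\Theta(I,J)$ and $0$ otherwise. This entry counts the orientations of $\tau$ whose set of starting points is $K(I,J)$. A loop has two orientations, so $M$ is a representation of $TL_n(2)$. Row $I$ of $M(t_i-1)$ has a single nonzero entry, in the column obtained from $I$ by transposing $i$ and $i+1$. The entry is $-1$ if $i,i+1$ are both in $I$ or both in $\bar I$, and is $1$ otherwise. Hence $M(\phi(w))_{I,J}$ vanishes unless $w(I)=J$, and then it equals $(-1)^m$, where $m$ counts the inversions of $w$ within $I$ and within $\bar I$. Multiplying by $\prod_iX_{i,w(i)}$ and summing over $w$ shows that the immanants solve the system.

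For uniqueness, number the points $1,\dots,2n$ in cyclic order. Let $K_\tau$ be the set of smaller ends of the strands of $\tau$; it determines $\tau$. The equation with $K(I,J)=K_\tau$ involves $y_\tau$. For any other $y_\sigma$ in that equation, $K_\tau$ contains one end of each strand of $\sigma$ and differs from $K_\sigma$, so $K_\sigma$ has a smaller sum than $K_\tau$. These equations thus form a unitriangular system.
\end{proof}

\subsection{Colored covers}

From now on $\lambda/\mu$ is connected.

\begin{definition}
An \textit{$(I,J)$-cover} $C$ consists of a red $(I,J)$-flow and a blue $(\bar I,\bar J)$-flow. An edge may have both colors. The $k$th entry of the \textit{weight} $\wt(C)$ is the number of red rungs with label $k$ plus the number of blue rungs with label $k$.
\end{definition}

The Lindstr\"om--Gessel--Viennot lemma writes $\Delta_{I,J}(A)$ as the sum of the weights of the $(I,J)$-flows, each with the sign of the permutation by which it joins sources to sinks. By Lemma~\ref{lem:order} and planarity, this permutation is always the identity. Therefore
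\begin{equation}\label{eq:LGV}
\Delta_{I,J}(A)\,\Delta_{\bar I,\bar J}(A)=\sum_{(I,J)\text{-covers }C}x^{\wt(C)}.
\end{equation}

Let $G(C)$ be the graph formed by the edges having exactly one color. Direct its red edges forward and its blue edges backward. At an inner vertex the indegree and outdegree of $G(C)$ agree, so both are $0$ or both are $1$. Thus $G(C)$ is a vertex-disjoint union of cycles, called \textit{loops}, and of $n$ paths from $K(I,J)$ to the other sources and sinks, called \textit{strands}. By Lemma~\ref{lem:order}, the strands form a diagram $\psi(C)\in\Theta(I,J)$, the \textit{type} of $C$.

To \textit{recolor} a strand is to exchange red and blue on its edges. The result is again a cover. Indeed, consider the two edges of the strand at an inner vertex, with their directions in $\mathcal N_R$. If they have the same color, then one enters and one leaves. If they have different colors, then both enter or both leave. In either case each color still has equal indegree and outdegree after the exchange. Recoloring a strand is an involution that preserves the weight and the type, and in $K(I,J)$ it replaces one end of the strand by the other.

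\subsection{Yamanouchi covers}

\begin{definition}
The \textit{word} of a cover is read by decreasing content. For each content, we list the labels of the red rungs in decreasing order, and then the labels of the blue rungs in decreasing order. A cover is \textit{Yamanouchi} if its word is a lattice word, that is, if every prefix has at least as many letters $k$ as letters $k+1$, for all $k$.
\end{definition}

The word is a concatenation $\cdots D_qD_{q+1}D_{q+2}\cdots$ of strictly decreasing, possibly empty \textit{syllables}, one for each content and color. The syllable $D_{q+2}$ has the same color as $D_q$, and its content is smaller by one.

Fix $k$. A \textit{pair} consists of a letter $k$ in some $D_q$ and a letter $k+1$ in $D_{q+2}$. A letter $k$ or $k+1$ that belongs to no pair is \textit{free}.

\begin{lemma}\label{lem:local}
Let $C$ be an $(I,J)$-cover.
\begin{enumerate}
\item[(a)] If $D_q$ contains both $k$ and $k+1$, then $k\in D_{q-2}$ and $k+1\in D_{q+2}$. So a syllable with a free letter has no other letter from $\{k,k+1\}$.
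\item[(b)] Change some free letters from $k$ to $k+1$ or from $k+1$ to $k$. If no new pair is created, the resulting syllables are again those of an $(I,J)$-cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one color at a time. The rungs
\[ e(c-1,k),\quad e(c,k),\quad e(c-1,k+1),\quad e(c,k+1) \]
meet line $c$ at the consecutive heights $2k-1,\dots,2k+2$. They are a departure, an arrival, a departure and an arrival. By the alternation rule, a flow using the first and third uses the second, and a flow using the second and fourth uses the third. This proves (a).

For (b), if the middle two rungs are both used, they form a pair, and by (a) nothing changes on line $c$. Otherwise they are not both used, either before or after the change. At both times, then, the used departures among the four rungs lie below the used arrivals. The number of each is unchanged, so the alternation rule still holds.
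\end{proof}

\begin{prop}\label{prop:LR}
For all $I,J\subseteq[n]$ with $|I|=|J|$,
\[ \Delta_{I,J}(A)\,\Delta_{\bar I,\bar J}(A)=\sum_{\text{Yamanouchi }(I,J)\text{-covers }C}s_{\wt(C)}. \]
\end{prop}

\begin{proof}
Let $\delta=(N-1,\dots,1,0)$ and $\Alt(\alpha)=\det(x_i^{\alpha_j})$, so that $s_\nu=\Alt(\nu+\delta)/\Alt(\delta)$. The polynomial \eqref{eq:LGV} is symmetric. Multiplying it by $x^\delta$ and antisymmetrizing gives
\[ \Alt(\delta)\,\Delta_{I,J}(A)\,\Delta_{\bar I,\bar J}(A)=\sum_C\Alt(\wt(C)+\delta). \]
We must cancel the covers that are not Yamanouchi.

For such a cover, let $u$ be the shortest prefix of the word that violates the lattice condition. It ends with a letter $k+1$, say in $D_p$, and it has exactly one more $k+1$ than $k$. The syllable $D_{p-1}$ contains no $k$, for otherwise the prefix ending just before that $k$ would be a shorter violation. A letter $k$ in $D_p$ comes after $u$, and it is not free by Lemma~\ref{lem:local}(a). So every $k$ in $u$ lies in some $D_q$ with $q+2\leq p$, and consequently
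\begin{equation}\label{eq:cut}
\text{if a $k$ of $D_q$ lies in $u$, then so does any $k+1$ and any free letter of $D_{q+2}$.}
\end{equation}
In particular, every pair lies entirely inside $u$ or entirely outside it.

Divide the free letters outside $u$ into maximal \textit{runs}, where a run occupies syllables $D_q,D_{q+2},\dots,D_{q+2m}$. A run contains no pair, so it spells $(k+1)^ak^b$ for some $a,b\geq0$. Replace every run $(k+1)^ak^b$ by $(k+1)^bk^a$.

This creates no new pair. Indeed, both letters of a new pair would occupy positions that were free. They cannot both lie in $u$, which is unchanged. They cannot both lie outside $u$, as the runs are still weakly decreasing. The remaining case is excluded by \eqref{eq:cut}. By Lemma~\ref{lem:local}(b), we obtain an $(I,J)$-cover $C^*$. It has the same prefix $u$, the same pairs, and runs in the same positions. Hence $C\mapsto C^*$ is an involution on the covers that are not Yamanouchi.

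The involution exchanges the numbers of letters $k$ and $k+1$ outside $u$, while the entries $k$ and $k+1$ of $\wt(u)+\delta$ are equal. Thus $\Alt(\wt(C^*)+\delta)=-\Alt(\wt(C)+\delta)$, and these terms sum to zero.
\end{proof}

\subsection{Recoloring}

\begin{prop}\label{prop:recolor}
Recoloring a strand of a Yamanouchi cover gives a Yamanouchi cover.
\end{prop}

\begin{proof}
Let $C$ be Yamanouchi and fix $k$. Erase all letters other than $k$ and $k+1$, and write these two as $\mathtt1$ and $\mathtt2$. The \textit{excess} at a point of the word is the number of $\mathtt1$'s minus the number of $\mathtt2$'s read so far. It is never negative. Every syllable is now $\emptyset$, $\mathtt1$, $\mathtt2$ or $\mathtt{21}$. Let \textit{block $c$} be the red syllable of content $c$ followed by the blue one. Call a block \textit{tight} if it equals $\mathtt{12}$ and starts, hence also ends, at excess $0$. We claim that
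\begin{equation}\label{eq:tight}
\begin{array}{l}
\text{a block that starts at excess $0$ and contains a $\mathtt2$ is tight;}\\
\text{a block that ends at excess $0$ and contains a $\mathtt1$ is tight.}
\end{array}
\end{equation}
A block of the first kind begins with $\mathtt1$, so it is $\mathtt{12}$ or $\mathtt{121}$. But $\mathtt{121}$ has blue syllable $\mathtt{21}$, so by Lemma~\ref{lem:local}(a) it is immediately preceded by a $\mathtt1$ and cannot start at excess $0$. A block of the second kind ends with $\mathtt2$, so it is $\mathtt{12}$ or $\mathtt{212}$. But $\mathtt{212}$ has red syllable $\mathtt{21}$, so it is immediately followed by a $\mathtt2$ and cannot end at excess $0$. This proves \eqref{eq:tight}.

Recoloring preserves the multiset of letters in every block, and hence the excess between blocks. The only ways in which it can alter the word of a block are
\[ \mathtt{12}\leftrightarrow\mathtt{21},\qquad \mathtt{121}\leftrightarrow\mathtt{211},\qquad \mathtt{212}\leftrightarrow\mathtt{221}. \]
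A negative excess can arise only from a block $\mathtt{12}$ or $\mathtt{121}$ starting at excess $0$, or from a block $\mathtt{212}$ ending at excess $0$. By \eqref{eq:tight}, such a block is tight. So it is enough to show that the two rungs of a tight block lie on a loop of $G(C)$, where recoloring a strand does not affect them.

Let $p,p+1,\dots,q$ be a maximal interval of contents whose blocks are tight. For $c$ in this interval, $e(c,k)$ is only red and $e(c,k+1)$ is only blue, so both belong to $G(C)$. Block $q+1$ ends at excess $0$, block $p-1$ starts at excess $0$, and neither is tight. By \eqref{eq:tight}, the rungs $e(q+1,k)$ and $e(p-1,k+1)$ are unused. We follow $G(C)$ along the lines $p,\dots,q+1$; see Figure~\ref{fig:loop}.
\begin{itemize}
\item On line $c$ with $p<c\leq q$, red arrives at height $2k$ and blue departs at height $2k+1$. The edge between these heights has both colors if the line points up, and no color if it points down. It is not in $G(C)$ in either case. Both of its ends have degree two in $G(C)$, so $G(C)$ joins $e(c,k)$ to $e(c-1,k)$ and $e(c,k+1)$ to $e(c-1,k+1)$.
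\item On line $q+1$, the rungs $e(q,k)$ and $e(q,k+1)$ depart, and the rung between them is unused. The segment joining them has only the color that departs later, so it lies in $G(C)$.
\item On line $p$, the rungs $e(p,k)$ and $e(p,k+1)$ arrive, and the rung between them is unused. The segment joining them has only the color that arrives earlier, so it lies in $G(C)$.
\end{itemize}
Thus the rungs of blocks $p,\dots,q$ all lie on one loop.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.7cm,y=0.75cm]
\foreach \c in {0,1,2}{\draw[gray] (\c,0.4)--(\c,4.6);}
\draw[gray,dashed] (3,1)--(2,2) (0,3)--(-1,4);
\draw[red,very thick] (2,1)--(1,2) (1,1)--(0,2);
\draw[blue,very thick] (2,3)--(1,4) (1,3)--(0,4);
\draw[very thick] (1,1)--(1,2) (1,3)--(1,4) (2,1)--(2,3) (0,2)--(0,4);
\node[below] at (0,0.4) {$\vphantom{1}p$};
\node[below] at (1,0.4) {$\vphantom{1}q$};
\node[below] at (2,0.4) {$q+1$};
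\node[left] at (-1.2,1) {\small $2k-1$}; \node[left] at (-1.2,2) {\small $2k$};
\node[left] at (-1.2,3) {\small $2k+1$}; \node[left] at (-1.2,4) {\small $2k+2$};
\end{tikzpicture}
\caption{The loop through two consecutive tight blocks. Dashed rungs are unused. Each thick vertical segment has one color, which depends on the direction of its line.}
\label{fig:loop}
\end{figure}

Theorem~\ref{thm:main} now follows from Propositions~\ref{prop:LR} and~\ref{prop:recolor}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:connected} we may assume that $\lambda/\mu$ is connected. The immanants of $A$ are homogeneous of degree $|\lambda/\mu|$, so their Schur expansions can be computed in $N\geq|\lambda/\mu|$ variables. Given a diagram $\tau$, choose $(I,J)$ with $\tau\in\Theta(I,J)$ and put
\[ y_\tau=\sum_{\substack{\text{Yamanouchi }(I,J)\text{-covers }C\\ \psi(C)=\tau}}s_{\wt(C)}. \]
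Choosing $(I,J)$ means choosing one end of each strand of $\tau$. Given two choices, recolor the strands on which they differ. By Proposition~\ref{prop:recolor}, this is a weight-preserving bijection between the two sets of Yamanouchi covers of type $\tau$. So $y_\tau$ does not depend on the choice.

Sorting the covers in Proposition~\ref{prop:LR} by type, we get
\[ \Delta_{I,J}(A)\,\Delta_{\bar I,\bar J}(A)=\sum_{\tau\in\Theta(I,J)}y_\tau \]
whenever $|I|=|J|$. By Theorem~\ref{thm:minors}, $\Imm_\tau(A)=y_\tau$, which is Schur positive.
\end{proof}

\begin{remark}
The proof also gives the coefficients. For a connected shape, the coefficient of $s_\nu$ in $\Imm_\tau(A)$ is the number of Yamanouchi $(I,J)$-covers of type $\tau$ and weight $\nu$, for any one choice of $(I,J)$ with $\tau\in\Theta(I,J)$.
\end{remark}

\begin{example}
In Example~\ref{ex:hook}, take $I=J=\{1\}$. There are three Yamanouchi covers. Their words are $1122$, $1112$ and $1123$, with the third letter blue and the others red. The first cover has the two disjoint paths of Figure~\ref{fig:network}, so its type is the identity diagram. The other two have type $t_1$. We recover $\Imm_1(A)=\det A=s_{22}$ and $\Imm_{t_1}(A)=s_2s_{11}=s_{31}+s_{211}$.
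\end{example}

\end{document}
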